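\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{The Gaussian law of ranks in network-like patterns formed by successive divisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rank of an edge in a spatial network is the least number of changes of direction needed to reach it from a root. Perna, Kuntz and Douady used ranks to separate hierarchical from homogeneous patterns, taking as their reference a Gaussian histogram fitted on a rectangular lattice. We prove this law, for almost every realisation of the lattice, and find its two fitted constants to be $\sqrt{24/(7\pi)}$ and $\sqrt{28/27}$, not the suggested $\pi/3$ and $\sqrt{\pi/3}$. Our main result is that the law does not depend on rectangular geometry. It holds in the STIT model of fracture for every distribution of crack directions and every angular threshold, although new cracks then alter the ranks of old ones. The same theorem gives the precision with which a rank dates a crack. Finally, we prove that any positive density of randomly bent junctions makes ranks grow linearly with topological distance, and we locate the transition between the two classes of patterns.
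\end{abstract}

\maketitle

\section{Introduction}

Cracks in a glaze, veins in a leaf and streets in an old town often arise by the repeated division of a domain into smaller ones~\cite{BDC}. Usually only the final picture can be observed. One then needs a quantity that can be read on the picture, together with a theory of how this quantity behaves when the picture really was produced by successive divisions.

Several orderings of networks with loops are available. Some use the widths of the edges and the nesting of the loops~\cite{Mileyko,Katifori}. The ranks of Perna, Kuntz and Douady~\cite{PKD} need only the angles at junctions. These authors observed a narrow, bell-shaped histogram of ranks in hierarchical patterns, and ranks proportional to distance in homogeneous ones. For a model of divided rectangles, the Mondrian lattice, they iterated the equations for the average histogram numerically and fitted a Gaussian, leaving its demonstration open. Here we give a rigorous theory of these observations that extends to arbitrary crack directions. It bears on two lines of work.

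\subsection{growth}

At a T-junction the bar is older than the stem. This fact underlies the crack orders of Bohn, Pauchard and Couder~\cite{BPC}, the ranks of~\cite{PKD}, and the recent classification by topological sorting of Tarasevich, Burmistrov and Eserkepov~\cite{TBE}. These methods have been assessed on images and simulations.

A standard mathematical model of successive cracking is the STIT tessellation of Nagel and Weiss~\cite{NW}. Limit theorems are known for additive quantities such as its total length~\cite{ST2}, and the cells containing a fixed point have a regenerative structure~\cite{MN}. A rank is instead a minimum over paths. We know of no earlier limit law for it in this model, nor for its relation to age.

\subsection{navigation}

Counting turns is also a classical way to measure depth in a street plan~\cite{Hillier}. The mean number of turns is observed to grow logarithmically with the size of real networks~\cite{Viana}, and it has recently been measured on simulated cell divisions~\cite{Vazquez}. Eisenstat proved a logarithmic upper bound for quadtree road networks~\cite{Eisenstat}. The closest limit theorems concern graph distances in stack triangulations and Apollonian networks~\cite{AM,KKV}. In those models, as in the Mondrian lattice, faces have a fixed number of sides and an insertion never shortens an existing distance. Both properties fail when cracks have general directions.

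Section~\ref{sec:ranks} defines the ranks. Section~\ref{sec:lattice} solves the Mondrian lattice, section~\ref{sec:fracture} contains the main theorem, and section~\ref{sec:degraded} treats the loss of hierarchy. All proofs are in the appendix.

\section{Description of the ranks}
\label{sec:ranks}

\subsection{ranks of edges}

An \textit{arc} is an oriented edge, and a \textit{path} is a sequence of consecutive arcs. A \textit{rule} gives a weight in $[0,1]$ to each passage from one arc to the next. This weight is a measurable function of the directions of the two arcs and of the other edges at the vertex. Reversing along an edge is allowed with weight 1; this changes no rank, since a reversal can be erased without increasing the total weight. The \textit{rank} of an edge is the least total weight of a path that begins with a root edge and ends with that edge.

We call a rule \textit{admissible} if going straight has weight 0 and passing from the bar of a T-junction into its stem has weight 1. There are two main examples. In the \textit{angle rule} of~\cite{PKD}, a passage has weight 0 if it is the straightest available and deviates by less than a threshold ($45^\circ$ in~\cite{PKD}), and weight 1 otherwise. In the \textit{turn rule}, every passage that is not straight has weight 1. The two agree on rectangular patterns.

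\subsection{cracks and segments}

A \textit{crack} is the whole chord created by one division. Its rank is the least rank of its edges. The \textit{segments} of~\cite{PKD} are chains of edges of equal rank, interrupted wherever they meet an edge of lower rank. We count segments in section~\ref{sec:lattice}, to compare with the constants of~\cite{PKD}, and cracks in section~\ref{sec:fracture}.

\section{Lattice models}
\label{sec:lattice}

The random Mondrian lattice starts from a rectangle whose bottom side is the root. At each step every cell is cut in two, horizontally or vertically with equal probability. The choices are independent, and the position of each cut has a continuous law. Let $S_t(r)$ be the number of segments of rank $r$ after $t$ steps. We write $\|X\|_k=(\E|X|^k)^{1/k}$.

\begin{theorem}
\label{th:lattice}
Let
\[
\delta_t=\sup_{r}\left|S_t(r)-\sqrt{\frac{24}{7\pi}}\,\frac{2^{t+1}}{\sqrt t}\,
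\exp\left(-\frac{54\,(r-t/6)^2}{7t}\right)\right| .
\]
Then $\|\delta_t\|_4=O(2^t/t)$, and almost surely $\delta_t=o(2^t/\sqrt t)$.
\end{theorem}

The amplitude constant, fitted in~\cite{PKD} as $1.043$, is therefore $\sqrt{24/(7\pi)}\approx1.0447$. The width is $\sqrt{28/27}\,\sqrt t/4$, so the constant fitted as $1.020$ is $\sqrt{28/27}\approx1.0184$. The values $\pi/3$ and $\sqrt{\pi/3}$ suggested there are close to these but different. The theorem describes an individual lattice as well as the average one.

\section{Fracture patterns}
\label{sec:fracture}

Describe a line by its normal angle $\alpha\in[0,\pi)$ and its signed distance $h$ from the origin. Let $\varphi$ be any probability distribution of angles other than a point mass, and put $\Lambda=dh\,\varphi(d\alpha)$. We write $\Lambda[K]$ for the measure of the lines meeting a set $K$, and $|K|$ for its area.

The STIT process $Y(t)$ starts at time 0 from a convex polygon $W$~\cite{NW}. Each cell $K$ breaks independently at rate $\Lambda[K]$, along a line drawn from $\Lambda$ conditioned to meet $K$. For uniform $\varphi$ the model is isotropic and the rate is proportional to the perimeter. For two perpendicular directions it is the Mondrian process of~\cite{RT}. Almost surely, all vertices other than the corners of $W$ are T-junctions.

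The roots are the edges of one or more sides of $W$. Let $\beta(I)$ be the birth time of a crack $I$, and $r_T(I)$ its rank in $Y(T)$. The observation time $T$ matters, because a late crack can open a simpler route to an early one. Let $N(t)$ be the number of cracks born by time $t$. It grows as $\kappa|W|t^2$, where
\[
\kappa=\frac12\iint|\sin(\alpha-\alpha')|\,\varphi(d\alpha)\varphi(d\alpha').
\]
Let $\Phi$ be the standard normal distribution function.

\begin{theorem}
\label{th:main}
For every such $\varphi$ and every admissible rule there are constants $v>0$, $\sigma>0$ and a deterministic function $m(t,T)$, none of which depends on $W$ or on the roots, with the following properties. Let $t\to\infty$, with any finite observation times $T=T(t)\ge t$. Then $m(t,T)/\ln t\to v$, and for all $y\in[0,1]$ and $\xi\in\mathbb R$,
\begin{equation}
\label{eq:main}
\frac{\#\{I:\ \beta(I)\le yt,\ \ r_T(I)\le m(t,T)+\xi\sigma\sqrt{\ln t}\,\}}{N(t)}
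\longrightarrow y^2\,\Phi(\xi)
\end{equation}
in probability. If $\varphi$ is carried by two directions and the turn rule is used, then
\[
v=\frac23,\qquad \sigma^2=\frac{10}{27},\qquad m(t,T)=\frac23\ln t+O(1).
\]
\end{theorem}

For $y=1$ and $T=t$, the theorem says that the rank histogram of a single large pattern is Gaussian, with centre and variance asymptotically proportional to the logarithm of the number of cells. The factor $y^2$ is the known law of birth times~\cite{ST1}. The product form of (\ref{eq:main}), and the freedom to choose $T$, tell us how well a rank measures age.

\begin{corollary}
\label{cor:age}
Let $t\le t'\le T$, with $t\to\infty$ and $\ln(t'/t)/\sqrt{\ln t}\to\theta\in[0,\infty)$. Choose $I$ uniformly among the cracks born by time $t$, and independently $I'$ among those born by time $t'$. Then
\[
\Prob\big(r_T(I)<r_T(I')\big)\longrightarrow\Phi\!\left(\frac{v\theta}{\sigma\sqrt2}\right).
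\]
If $t=t'=T$, the probability that the older of $I$ and $I'$ has the lower rank tends to $1/2$.
\end{corollary}

Ranks thus distinguish epochs whose logarithms differ by much more than $\sqrt{\ln t}$. This gives a precise sense to the observation of~\cite{PKD} that rank follows the order of appearance. For two typical cracks of a very large pattern, however, comparing ranks is no better than tossing a coin.

\section{Degraded patterns}
\label{sec:degraded}

In~\cite{PKD}, hierarchy is destroyed by relaxing junctions towards three angles of $120^\circ$. At such a junction the angle rule with threshold $45^\circ$ gives weight 1 to every passage. We study a random version of this degradation: each vertex is independently \textit{bent} with probability $p\in(0,1]$, and all passages through a bent vertex have weight 1. The \textit{topological distance} of an edge is the least number of passages on a path from a root to that edge.

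\begin{theorem}
\label{th:bent}
Take an admissible rule with weights in $\{0,1\}$ in which each arc has at most one continuation of weight 0.

(a) In any network with degrees at most three and $n_0$ root edges, and for any integer $d\ge1$, the following holds with probability at least $1-2n_0e^{-pd/10}$. Every edge at topological distance at least $d$ has rank greater than
\[
\frac{p\,d}{100\ln(55/p)} .
\]

(b) Let $x$ be an interior point of $W$, and let $r_p(x)$ be the least rank, after bending, of an edge of the cell of $Y(t)$ containing $x$. Then $\E\, r_p(x)\le C(\ln t+pt)$ for $t\ge2$, with $C$ independent of $p$ and $t$. For $p=t^{-\gamma}$ with fixed $\gamma\ge0$,
\[
\frac{\ln(1+r_p(x))}{\ln t}\longrightarrow\max(1-\gamma,0)\quad\text{in probability.}
\]
\end{theorem}

A rank never exceeds the topological distance. By (a), any fixed $p>0$ therefore makes the two comparable at large distances, which is the signature of the homogeneous class. By (b), the growth exponent varies continuously with $\gamma$, and it leaves zero at $p=1/t$, the inverse square root of the number of cells.

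\section{Conclusions}

The Gaussian histogram found in~\cite{PKD} holds for the Mondrian lattice and throughout the STIT family. Its constants depend on the mode of growth. With $N$ cells, the peak is near $(\ln N)/(6\ln2)\approx0.240\ln N$ for the lattice, and near $(\ln N)/3$ for the rectangular STIT pattern. Both patterns are perfectly hierarchical, so a shift from the Mondrian reference curve is not by itself evidence of disorder. Logarithmic growth, as opposed to linear growth, is the more robust criterion.

Some questions remain open. For general directions we have no closed form for $v$ and $\sigma$, and we have not shown that $m(t,T)$ can be replaced by $v\ln t$ in (\ref{eq:main}). Theorem~\ref{th:main} does not treat the finer grouping into segments, and Theorem~\ref{th:bent} does not treat the deterministic relaxation simulated in~\cite{PKD}.

\section{Appendix}

The letters $C$ and $c$ denote positive constants that may change from line to line. They do not depend on times or on the block length $L$ used below.

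\subsection{the Mondrian lattice}

We use the two cell types of~\cite{PKD}, and Fourier inversion as is usual for branching random walks~\cite{Biggins}. A new cut joins opposite sides of a rectangle. These are already at most two turns apart, so existing ranks never change. A cell has type $A_r$ if its sides have ranks $(r,r+1,r,r+1)$, and type $B_r$ if they have ranks $(r,r+1,r+2,r+1)$. Each type has two equally likely outcomes:
\[
\begin{array}{c|c|c}
\text{cell}&\text{daughters}&\text{ranks of added segments}\\ \hline
A_r&2A_r&r+1\\
A_r&2B_r&r+2\\
B_r&2B_r&r+1,\ r+2\\
B_r&B_r+A_{r+1}&r+2
\end{array}
\]
In the third line, the cut interrupts an existing segment of rank $r+2$.

Let $z=e^{iu}$ with $|u|\le\pi$. Let $F_t$ be the column vector of the sums of $z^r$ over cells $A_r$ and over cells $B_r$, and put $\hat S_t=\sum_rS_t(r)z^r$. Then $F_0=(0,1)^{\mathsf T}$ and
\[
F_{j+1}=MF_j+\Delta_j,\qquad \hat S_{j+1}=\hat S_j+gF_j+\Delta'_j,\qquad
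M=\begin{pmatrix}1&z/2\\1&3/2\end{pmatrix},\quad g=\Big(\frac{z+z^2}2,\ \frac z2+z^2\Big).
\]
Given the past, $\Delta_j$ and $\Delta_j'$ are sums of $2^j$ independent, centred, bounded terms. Their $L^4$ norms are thus at most $C2^{j/2}$. The sum of $z^r$ over two daughters is $2$ or $1+z$ times the value for their mother, so we also have
\begin{equation}
\label{eq:noise}
\|(1,1)\Delta_j\|_4\le C|u|2^{j/2}.
\end{equation}
With $G_k=g\sum_{i<k}M^i$, the recursions give
\begin{equation}
\label{eq:duhamel}
\hat S_t=\hat S_0+G_tF_0+\sum_{j<t}\big(\Delta_j'+G_{t-1-j}\Delta_j\big).
\end{equation}

The eigenvalues of $M$ are $\lambda=(5+q)/4$ and $\lambda'=(5-q)/4$, where $q=\sqrt{1+8z}$ and $\operatorname{Re}q\ge0$. Since $|q|^4=65+16\cos u$, they stay apart, $|\lambda'|\le\sqrt{34}/4<3/2$, and $|\lambda|\le2e^{-cu^2}$. We take $c$ so small that $2e^{-c\pi^2}\ge3/2$. If $P$ is the spectral projection for $\lambda$, then
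\[
G_k=\lambda^k\ell+O\big((3/2)^k\big),\qquad \ell=gP/(\lambda-1).
\]
At $z=1$ we have $P=(1/3,2/3)^{\mathsf T}(1,1)$, so $\ell=\frac43(1,1)+O(|u|)$. Inserting this and (\ref{eq:noise}) in (\ref{eq:duhamel}), and summing the geometric series, gives
\[
\big\|\hat S_t-\tfrac43\lambda^t\big\|_4\le C|u|2^te^{-ctu^2}+C(3/2)^t .
\]
Moreover $\ln(\lambda/2)=iu/6-7u^2/216+O(|u|^3)$, so
\[
\big|(\lambda/2)^t-e^{itu/6-7tu^2/216}\big|\le Ct|u|^3e^{-ctu^2}.
\]
Now integrate over $u$. Fourier inversion shows that $S_t(r)$ equals $\frac43 2^t$ times the normal density of mean $t/6$ and variance $7t/108$, up to an error whose supremum over $r$ has $L^4$ norm $O(2^t/t)$. This is the first claim of Theorem~\ref{th:lattice}. It gives $\Prob(\delta_t>\eta2^t/\sqrt t)=O(t^{-2})$ for each $\eta>0$, and the Borel--Cantelli lemma gives the second. $\square$

\subsection{nested cells}

We turn to Theorem~\ref{th:main}. The plan is to write the rank near a fixed point as a sum of independent contributions from successive scales, with controlled errors. The use of scaling, and of lines that enclose a point, follows~\cite{MN}.

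Let $\Pi$ be a Poisson process of pairs (line $H$, time $u$) with intensity $\Lambda(dH)\,du$. Each point carries an independent mark, which is a family of independent unmarked copies of $\Pi$ indexed by binary words. Let $\Pi(a,b]$ be the marked points with $a<u\le b$. Let $Z^*(a,b)$ be the cell containing the origin in the arrangement of their lines.

Given a convex polygon $K$ with the origin in its interior, we build the STIT process in $K$, started at time $a$, as follows. The cell of the origin at time $u$ is
\[
Z_{K,a}(u)=K\cap Z^*(a,u).
\]
A piece that is cut off is subdivided using the mark of the line that cut it off: its descendant with binary address $w$ is cut by the first line of copy $w$ that meets it after its birth. The law of $\Pi$ is invariant under dividing lengths and multiplying times by the same factor.

Let $B(R)$ be the disc of radius $R$ about the origin. Choose a small parallelogram about the origin whose sides have directions in the support of $\varphi$, and perturb its sides. This gives $\varepsilon>0$ and disjoint sets of lines $\mathcal H_1,\dots,\mathcal H_4$ of positive measure, such that any four lines, one from each set, bound a quadrilateral lying between $B(\varepsilon)$ and $B(1)$. By scaling,
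\begin{equation}
\label{eq:tail}
\Prob\big(Z^*(a,b)\not\subset B(R)\big)\le4e^{-c(b-a)R}.
\end{equation}

Let $K\supset K'$ be cells that have existed by time $T$. Define $D(K,K';T)$ as the least weight, at time $T$, of a path from a vertex of $\partial K$ to a vertex of $K'$. It is 0 if the two boundaries meet. A path can be shortened so that its intermediate vertices lie strictly between the boundaries, so $D$ depends only on the pattern in that region. It is nonincreasing in $T$, because new vertices on an old path are passed straight.

Write $n(K)$ for the number of sides of $K$. For $K\supset K'\supset K''$,
\begin{equation}
\label{eq:add}
0\le D(K,K'';T)-D(K,K';T)-D(K',K'';T)\le n(K')+2 .
\end{equation}
For the first inequality, split a path where it meets $\partial K'$. For the second, join two optimal paths along $\partial K'$. If $K'$ results from $K$ by $j$ successive cuts, then
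\begin{equation}
\label{eq:cuts}
D(K,K';T)\le j,\qquad n(K')\le n(K)+j ,
\end{equation}
because each cut ends on an earlier cut or on $\partial K$, and adds at most one side.

Let $Q=[-1,1]^2$. For $0<a\le b\le T$ put
\[
X_K(a,b;T)=D(K,Z_{K,a}(b);T),\qquad X(a,b;T)=X_{Q/a}(a,b;T).
\]
The variable $X(a,b;T)$ is a function of $\Pi(a,b]$ alone, since all later shortcuts are encoded in the marks. Its law depends only on $b/a$ and $T/a$. By (\ref{eq:cuts}) it is bounded, for all $T$, by a single Poisson variable of mean at most $3b/a$. We write $X(a,b;\infty)$ for its limit as $T\to\infty$.

Let $R(K)$ and $\rho(K)$ be the largest and smallest distances from the origin to $\partial K$, and put
\[
\Gamma_a(K)=n(K)+aR(K)+\ln_+\frac1{a\rho(K)} .
\]

\begin{lemma}
\label{lem:couple}
For $0<a\le b\le T$,
\[
\|X_K(a,b;T)-X(a,b;T)\|_2\le C\,\Gamma_a(K),\qquad \|\Gamma_b(Z_{Q/a,a}(b))\|_2\le C .
\]
\end{lemma}

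\textit{Proof.} For the first bound, scale to $a=1$ and let $\rho=\min(\rho(K),1)$. Let $\tau$ be the first time $u$ at which $Z^*(1,u)\subset B(\rho)$. From then on, the processes in $K$ and in $Q$ have the same cell at the origin and the same pattern inside it. Let $J$ count the lines that cut either cell of the origin up to time $\tau$. By (\ref{eq:add}) and (\ref{eq:cuts}),
\[
|X_K(1,b;T)-X(1,b;T)|\le2J+n(K)+6 .
\]
Times in $(1,2]$ contribute to $J$ at most a Poisson variable of mean $2R(K)+3$. For $i\ge0$, times in $(1+2^i,1+2^{i+1}]$ contribute at most $J_i\mathbf 1\{\tau>1+2^i\}$, where $J_i$ counts the lines of that interval that meet $Z^*(1,1+2^i)$. By scaling, each $J_i$ is Poisson with a random mean distributed as $\Lambda[Z^*(0,1)]$. Hence $\|J_i\|_4\le C$ by (\ref{eq:tail}). H\"older's inequality and (\ref{eq:tail}) give
\[
\|J\|_2\le C(1+R(K))+C\sum_{i\ge0}e^{-c\rho2^i}\le C\,\Gamma_1(K).
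\]

For the second bound, scale to $b=1$ and write $R,\rho,n$ for the characteristics of $Z_{Q/a,a}(1)$. If $a\ge1/2$ then $R\le3$, and otherwise $R$ has a uniform exponential tail by (\ref{eq:tail}). The lines meeting $B(\eta)$ have measure $2\eta$, so
\begin{equation}
\label{eq:inradius}
\Prob(\rho<\eta)\le2\eta\qquad(0<\eta<1).
\end{equation}
Finally, $n>4+k$ requires either $R>k/4$ or more than $k$ lines meeting $B(k/4)$. Both events have probability exponentially small in $k$. $\square$

Apply (\ref{eq:add}) at time $b$, and then Lemma~\ref{lem:couple} conditionally on $\Pi(a,b]$. We obtain a constant $C_0$ such that
\begin{equation}
\label{eq:almost}
\|X(a,b';T)-X(a,b;T)-X(b,b';T)\|_2\le C_0\qquad(a\le b\le b'\le T).
\end{equation}
The variable inside the norm is a function of $\Pi(a,b']$.

\subsection{the Gaussian law at one point}

Define $m(t,T)=\E X(1,t;T)$.

\begin{lemma}
\label{lem:clt}
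There are finite $v,\sigma\ge0$ such that, for any $T=T(t)\ge t$,
\[
\frac{m(t,T)}{\ln t}\to v,\qquad\frac{\Var X(1,t;T)}{\ln t}\to\sigma^2,\qquad
\frac{X(1,t;T)-m(t,T)}{\sqrt{\ln t}}\Rightarrow\mathcal N(0,\sigma^2).
\]
\end{lemma}

\textit{Proof.} Fix an integer $L\ge1$. Cut $(1,t]$ at the times $e^L,e^{2L},\dots$ into $k=\lceil(\ln t)/L\rceil$ blocks, and let $X_0,\dots,X_{k-1}$ be the values of $X(\cdot,\cdot;T)$ on them. These variables are independent. Halve the list of blocks repeatedly, as evenly as possible, using (\ref{eq:almost}) at each split. This gives
\[
X(1,t;T)=\sum_jX_j+\mathcal E,
\]
where $\mathcal E$ is a sum of $k-1$ errors. Stage $i$, for $0\le i<\lceil\log_2k\rceil$, produces at most $2^i$ errors. Errors of the same stage are independent, since they come from disjoint time intervals. Therefore
\begin{equation}
\label{eq:err}
|\E\mathcal E|\le C_0k,\qquad\sqrt{\Var\mathcal E}\le C_0\sum_i2^{i/2}\le4C_0\sqrt k .
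\end{equation}

For $j<k-1$, the variable $X_j$ has the law of $X(1,e^L;Te^{-jL})$, and $Te^{-jL}\ge e^{(k-1-j)L}$. By dominated convergence, the averages over $j$ of $\E X_j$ and $\Var X_j$ tend to the mean $\mu_L$ and the variance $s_L^2$ of $X(1,e^L;\infty)$. The third moments are bounded for fixed $L$, so Lyapunov's theorem gives
\[
(\ln t)^{-1/2}\sum_j(X_j-\E X_j)\Rightarrow\mathcal N(0,s_L^2/L).
\]
If $s_L=0$ this follows directly from the variance.

By (\ref{eq:err}), all limit points of $m(t,T)/\ln t$ lie within $C_0/L$ of $\mu_L/L$. Likewise, all limit points of $(\Var X(1,t;T)/\ln t)^{1/2}$ lie within $4C_0/\sqrt L$ of $s_L/\sqrt L$. As $L$ is arbitrary, both limits exist, and they equal $v=\lim\mu_L/L$ and $\sigma=\lim s_L/\sqrt L$. The normalised centred error has $L^2$ norm asymptotically at most $4C_0/\sqrt L$, so letting $L\to\infty$ also gives the normal limit. $\square$

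\begin{lemma}
\label{lem:positive}
The constants $v$ and $\sigma$ are strictly positive.
\end{lemma}

\textit{Proof.} Write $Z(u)=Z_{Q,1}(u)$. Let $A_i$ be the event that $Z(e^{i+1})$ lies in the interior of $Z(e^i)$. By (\ref{eq:inradius}), $Z(e^i)\supset B(e^{-i}/4)$ with probability at least $1/2$. Independently, $Z^*(e^i,e^{i+1})\subset B(e^{-i}/5)$ with a fixed positive probability. Hence $\Prob(A_i)\ge c$.

If $A_i$ occurs and $i<L$, a path from $\partial Q$ to $Z(e^L)$ must enter the interior of $Z(e^i)$. Its first entry is a passage from a bar into a stem, unless it takes place at the initial vertex. The boundaries $\partial Z(e^i)$ for different such $i$ are disjoint, so these entries occur at different vertices. Thus
\begin{equation}
\label{eq:lower}
\E X(1,e^L;T)\ge cL-1\qquad(T\ge e^L),
\end{equation}
and $v>0$.

For $\sigma$, we show that each block has a chance of being crossed unusually cheaply. Let $t=e^{kL}$ and $V=X(1,t;t)$. For $0\le j<k$ put $a=e^{jL}$ and $b=e^{(j+1)L}$. Let $E_j$ be the event that exactly four lines of $\Pi(a,b]$ meet $B(e^L/a)$, one from each of the scaled sets $\mathcal H_i/b$. The events $E_j$ are independent and have a common probability $q_L\in(0,1)$.

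Let $J$ count the lines of $\Pi(a,b]$ that meet $Z(a)$, and let $R=R(Z(a))$. Condition on $E_j$ and on $Z(a)$, which are independent. If $aR\le e^L$, then $J\le4$. Otherwise the conditional mean of $J$ is at most $4+2bR\le4+2(aR)^2$. Lemma~\ref{lem:couple} therefore gives $\E[J\mid E_j]\le C$.

On $E_j$ we have $bR(Z(b))\le1$ and $b\rho(Z(b))\ge\min\{\varepsilon,a\rho(Z(a))\}$. Hence
\[
\Gamma_b(Z(b))\le\Gamma_a(Z(a))+J+C,\qquad\text{so}\qquad\E[\Gamma_b(Z(b))\mid E_j]\le C .
\]
By (\ref{eq:add}) and (\ref{eq:cuts}),
\[
V\le X(1,a;t)+n(Z(a))+J+n(Z(b))+4+X_{Z(b)}(b,t;t).
\]
Applying Lemma~\ref{lem:couple} to the last term, we get
\[
\E[V\mid E_j]\le\E X(1,a;t)+\E X(b,t;t)+C .
\]
On the other hand, (\ref{eq:almost}) and (\ref{eq:lower}) give
\[
\E V\ge\E X(1,a;t)+\E X(b,t;t)+cL-C .
\]
The constants do not depend on $L$, so we can fix $L$ such that $\E V-\E[V\mid E_j]\ge1$ for all $j$ and $k$. Bessel's inequality for the orthogonal variables $\mathbf 1_{E_j}-q_L$ then gives
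\[
\Var V\ge\sum_{j<k}q_L\big(\E[V\mid E_j]-\E V\big)^2\ge kq_L .
\]
Hence $\sigma^2\ge q_L/L>0$. $\square$

\subsection{from one point to the histogram}

We first count cracks, by the martingale method of Schreiber and Th\"ale~\cite{ST1,ST2}. Run the process in a polygon $K$ for a time $u$. Let $\nu(u)$ be the number of cracks, and $U(u)$ the sum of $\Lambda[\cdot]$ over the cells. Since $U\le(\nu+1)\Lambda[K]$, comparison with a Yule process shows that all moments are finite.

A crack $I$ increases $U$ by $\Lambda[I]\le\Lambda[K]$. The drift of $U$ is thus the measure of the ordered pairs of lines that cross in $K$, which is $2\kappa|K|$. So $U(u)-\Lambda[K]-2\kappa|K|u$ is a martingale, with variance
\[
\E\sum_I\Lambda[I]^2\le2\kappa u|K|\Lambda[K].
\]
Also $\nu(u)-\int_0^uU$ is a martingale with variance $\E\nu(u)$. It follows that
\begin{align}
\E\nu(u)&=u\Lambda[K]+\kappa u^2|K|,\label{eq:mean}\\
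\E\big|\nu(u)-\kappa u^2|K|\big|&\le u\Lambda[K]+u\sqrt{2\kappa u|K|\Lambda[K]}+\sqrt{\E\nu(u)} .\label{eq:count}
\end{align}

Put $s=t/(\ln t)^{1/8}$ and fix $y\in(0,1]$. For a cell $K$ of $Y(s)$, let $N_K(y)$ be the number of cracks born in $K$ during $(s,yt]$. The expected number of these cells is $O(s^2)$, their areas sum to $|W|$, and $\E\sum_K\Lambda[K]=O(s)$. Summing (\ref{eq:count}) and using the Cauchy--Schwarz inequality gives
\begin{equation}
\label{eq:area}
\E\sum_K\big|N_K(y)-\kappa y^2t^2|K|\big|=O\big(t^2\sqrt{s/t}\big)=o(t^2).
\end{equation}
Since $\E N(s)=o(t^2)$, we obtain in particular $N(t)/t^2\to\kappa|W|$ in probability.

A crack $I$ born in $K$ during $(s,t]$ satisfies
\[
0\le r_T(I)-D(W,K;T)\le n(W)+n(K)+N_K(1)+2 .
\]
For the upper bound, follow $\partial W$, then an optimal path to $K$, then $\partial K$, then a chain of cracks of $K$.

Call $K$ \textit{bad} if $n(K)+N_K(1)>(\ln t)^{1/3}$. Let $Z_x$ be the cell of $Y(s)$ containing $x$. As in Lemma~\ref{lem:couple}, $\E n(Z_x)\le C$. By (\ref{eq:tail}) and (\ref{eq:mean}), $\E N_{Z_x}(1)\le C(t/s)^2=C(\ln t)^{1/4}$. By Markov's inequality the expected area of the bad cells tends to 0, and by (\ref{eq:area}) they contain $o(t^2)$ cracks on average. So for every bounded Lipschitz function $f$,
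\begin{equation}
\label{eq:reduce}
\frac1{t^2}\sum_{\beta(I)\le yt}f\!\left(\frac{r_T(I)-m(t,T)}{\sqrt{\ln t}}\right)-\kappa y^2\int_Wf(\zeta_x)\,dx\longrightarrow0
\end{equation}
in $L^1$, where $\zeta_x=\big(D(W,Z_x;T)-m(t,T)\big)/\sqrt{\ln t}$.

It remains to study the integral. Fix distinct interior points $x,x'$ and a time $a\ge1$. Condition on $Y(a)$, and suppose that $x$ and $x'$ lie in different cells $K$ and $K'$. These cells evolve independently, and we build their evolutions from independent copies of $\Pi$ centred at $x$ and $x'$. By (\ref{eq:add}) and (\ref{eq:cuts}), the difference $D(W,Z_x;T)-X_K(a,s;T)$ is bounded in terms of $Y(a)$ alone. By Lemma~\ref{lem:couple}, (\ref{eq:almost}) and the Poisson bound on $X$,
\[
\|X_K(a,s;T)-X(1,t;T)\|_2\le C\big(\Gamma_a(K)+a+t/s\big)=o(\sqrt{\ln t}).
\]
The same holds at $x'$. By Lemma~\ref{lem:clt}, the pair $(\zeta_x,\zeta_{x'})$ converges conditionally to two independent $\mathcal N(0,\sigma^2)$ variables. By (\ref{eq:tail}), the probability that $x$ and $x'$ share a cell of $Y(a)$ tends to 0 as $a\to\infty$. The convergence therefore holds unconditionally.

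Let $\bar f$ be the mean of $f$ under $\mathcal N(0,\sigma^2)$. By dominated convergence, the first two moments of $\int_Wf(\zeta_x)\,dx$ tend to $|W|\bar f$ and $(|W|\bar f)^2$. The integral thus tends to $|W|\bar f$ in probability. Insert this in (\ref{eq:reduce}) and divide by $N(t)/t^2$. Since $\sigma>0$, approximating the indicator of a half-line from above and below gives (\ref{eq:main}). $\square$

\textit{Proof of Corollary~\ref{cor:age}.} By (\ref{eq:almost}), scaling and Lemma~\ref{lem:clt},
\[
m(t',T)-m(t,T)=m(t'/t,T/t)+O(1)=(v\theta+o(1))\sqrt{\ln t}.
\]
The limits in (\ref{eq:main}) at times $t$ and $t'$ are deterministic, so the two sampled ranks are asymptotically independent. Hence $(r_T(I')-r_T(I))/\sqrt{\ln t}\Rightarrow\mathcal N(v\theta,2\sigma^2)$, which is the first claim. When $t=t'=T$, the two normalised ranks and the two ratios $\beta/t$ converge to four independent variables with continuous laws. The second claim follows by symmetry. $\square$

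\subsection{two directions}

Start at time 1 from the parallelogram $K=Z^*(0,1)$. It is independent of the later lines, and $\|\Gamma_1(K)\|_2<\infty$. Take one side of $K$ as the root, and let $r$ be the least rank on the boundary of $Z_{K,1}(t)=Z^*(0,t)$. All cells are parallelograms, so $r$ does not depend on $T$. It differs from $X_K(1,t;T)$ by a bounded amount. By Lemma~\ref{lem:couple}, $\|r-X(1,t;T)\|_2\le C$.

Sort the lines into four independent families, by their direction and by the side of the origin on which they pass. A side of $Z^*(0,u)$ is replaced whenever a line of its family comes closer than all earlier ones. These record times form a Poisson process of intensity $du/u$~\cite{Resnick}. On the scale $\ln u$, cuts therefore occur at rate 4, and each replaces an independently and uniformly chosen side.

At each cut, the cell of the origin thus changes type like a uniformly chosen daughter in the Mondrian lattice. Such a step has matrix $M/2$. For complex $z$ near 1 this gives
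\[
\E z^r=(1,1)\,e^{(2M-4)\ln t}\,(0,1)^{\mathsf T}=\psi(z)\,t^{(\sqrt{1+8z}-3)/2}+O(t^{-1}),
\]
with $\psi$ analytic and $\psi(1)=1$. The first two derivatives of $(\sqrt{1+8z}-3)/2$ with respect to $\ln z$, at $z=1$, are $2/3$ and $10/27$. Hence
\[
\E r=\tfrac23\ln t+O(1),\qquad \Var r=\tfrac{10}{27}\ln t+O(1).
\]
This completes the proof of Theorem~\ref{th:main}. $\square$

In this special case the four ranks form the height function of the totally asymmetric exclusion process on a ring of four sites. The diffusion constant of that process was computed for general rings in~\cite{DEM}.

\subsection{bent junctions}

Part (a) of Theorem~\ref{th:bent} is a path count of the kind used in first-passage percolation~\cite{Kesten}. Put $k=pd/(100\ln(55/p))$. Suppose that an edge at topological distance at least $d$ has rank at most $k$. Choose an optimal path to it that repeats no arc. Its first $d$ passages visit at least $d/3$ distinct vertices, of which at most $k$ are bent. Before bending, these passages had total weight at most $k$.

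Let $\eta=p/20$. Each arc has at most three continuations, of which at most one has weight 0. The sum of $\eta^{\text{weight}}$ over the paths with $d$ passages from a given arc is therefore at most $(1+2\eta)^d$. So there are at most $2n_0\eta^{-k}e^{2\eta d}$ candidate paths. For each of them, the probability of meeting at most $k$ bent vertices is at most
\[
e^k\big(1-p(1-e^{-1})\big)^{d/3}\le e^{k-0.21pd}.
\]
The product of the two bounds is $2n_0(20e/p)^ke^{-0.11pd}\le2n_0e^{-pd/10}$. This proves (a).

For (b), let $Z(u)$ be the cell of $Y(u)$ containing $x$. We reach it by following $\partial W$ and then a chain of its successive cuts. Vertices appear on a crack $I$ at rate $2\Lambda[I]$, and on $\partial W$ at rate $2\Lambda[W]$. A cut $I$ of $Z(u)$ has $\Lambda[I]\le\Lambda[Z(u)]$. Hence
\[
\E\,r_p(x)\le n(W)+\int_0^t\E\Lambda[Z(u)]\,du+2pt\left(\Lambda[W]+\int_0^t\E\big(\Lambda[Z(u)]^2\big)\,du\right).
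\]
By (\ref{eq:tail}), $\E(\Lambda[Z(u)]^j)\le C\min(1,u^{-j})$ for $j=1,2$. This gives $\E\,r_p(x)\le C(\ln t+pt)$. Markov's inequality then gives the upper bound on the exponent, which settles the case $\gamma\ge1$.

For the lower bound, let $\delta=C_1(\ln t)/t$. We claim that, for $C_1$ large, all cells of $Y(t)$ have diameter at most $\delta$ with probability tending to 1. The cell containing a given point has the same law in $Y(t)$ as in the division of $W$ by a Poisson process of full lines of intensity $t\Lambda$. Integrating $\mathbf 1\{\text{diameter}>\delta\}/\text{area}$ over the point shows that the expected number of cells of diameter greater than $\delta$ is the same in both patterns.

In the Poisson pattern, cover $W$ by $O(\delta^{-2})$ open discs of radius $\varepsilon\delta/2$. Except with probability $O(\delta^{-2}e^{-ct\delta})$, each disc is enclosed by four lines in a quadrilateral of diameter at most $\delta$, and then no cell is larger than that. The number of cells has $L^2$ norm $O(t^2)$. The claim follows from the Cauchy--Schwarz inequality.

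Every edge lies on the boundary of a cell. With probability tending to 1, the edges of $Z(t)$ are thus at topological distance at least $ct/\ln t$, and there are $O(t)$ root edges. For $\gamma<1$, part (a) now gives $r_p(x)\ge ct^{1-\gamma}/(\ln t)^2$ with probability tending to 1. $\square$

\end{document}
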